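\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\ex}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Duf}{Duf}

\begin{document}
\title{The Duflo isomorphism in cohomology\\ and a hypergeometric recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pevzner and
Torossian that the Duflo map induces an isomorphism of algebras from
$H(\g,S(\g))$ onto $H(\g,U(\g))$. The main step is a first-order
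recursion attached to one linear ordinary differential equation.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 17B35, 17B56, 34M35.

\tableofcontents

\section*{Introduction}

Let $\g$ be a real Lie algebra of finite dimension. The Duflo map is an
isomorphism of $\g$-modules from $S(\g)$ onto $U(\g)$ which is
multiplicative on invariants \cite{Du}. Its multiplicativity on the whole
cohomology of $\g$ was announced by Shoikhet \cite{Sh} and proved by
Pevzner and Torossian \cite{PT}. Their proof uses Kontsevich's formality
morphism \cite{K}, its compatibility with cup products, and the evaluation
of weights of graphs; see also \cite{CR}.

Alekseev and Meinrenken \cite{AM} showed that the result also follows from
the Kashiwara--Vergne equations \cite{KV}, which they solved by means of
Kontsevich's integrals. By Alekseev and Torossian \cite{AT}, solving these
equations amounts to finding conjugates $X$ of $x$ and $Y$ of $y$ such that
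$e^Xe^Y=e^{x+y}$ and such that the map $F:(x,y)\mapsto(X,Y)$ has a Jacobian
of a prescribed form. The difficulty lies in the Jacobian.

The work closest to ours is that of Alekseev, Enriquez and Torossian
\cite{AET}, who write down such a map for each Drinfeld associator. To find
its Jacobian they use the pentagon and hexagon relations, the resulting
description of the pure braid groups, the exactness of a complex of cyclic
words, and the $\Gamma$-function of an associator. Other routes pass
through the Goldman--Turaev Lie bialgebra \cite{AKKN,AN}, or through double
shuffle relations and \'Ecalle's flexion calculus \cite{KM}.

Here we take the map $F$ that belongs to the Knizhnik--Zamolodchikov
associator and compute its Jacobian directly. The observation is that, when
$x+y$ is held fixed, the differential of $X$ is an ordered infinite product
of explicit operators on $\g$, so that its determinant can be taken factor
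by factor. This computation (\S\ref{s:fact} and \S\ref{s:jac}) is our
contribution, and it replaces all the theories just listed. The other steps
are known; they are short, and we prove them in full and indicate their
sources. The only results quoted are four textbook facts, stated in
\S\ref{s:series}.

\section{Background and notation}

\subsection{Formal series}\label{s:series}

Write $S=S(\g)$ and $U=U(\g)$. Let $(e_k)$ be a basis of $\g$ and $(e^k)$
the dual basis. The linear form $\chi=\tr\circ\ad$ vanishes on brackets.

A \emph{series with values in a vector space $M$} is a formal sum
$f=\sum_{r\ge0}f_r$, where $f_r$ is an $M$-valued homogeneous polynomial of
degree $r$ in $(x,y)\in\g\times\g$. \emph{Limits, holomorphy and
$O$-estimates always refer to each homogeneous component separately.} The
components concerned will stay in fixed finite-dimensional spaces, and
convergence in $(x,y)$ is never needed.

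Let $E$ be the Euler vector field, $Ef_r=rf_r$. For $v\in\g$, let $L_v$ and
$L'_v$ be the derivatives along the vector fields $([v,x],0)$ and
$(0,[v,y])$; for $v=e_k$ we write $L_k$ and $L'_k$. A series with values in
a $\g$-module is \emph{equivariant} if $(L_v+L'_v)f=v\cdot f$ for all $v$.
An element of the algebra $\C\langle\!\langle x,y\rangle\!\rangle$ of
noncommutative power series defines an equivariant series with values in
$U_\C$, and a Lie series defines one with values in $\g_\C$.

We use the following facts (see \cite{B} for the first three).
\begin{enumerate}
\item[(a)] (Poincar\'e--Birkhoff--Witt.) The symmetrization $\beta:S\to U$
is an isomorphism of $\g$-modules and induces an isomorphism of algebras
$S\to\operatorname{gr}U$.
\item[(b)] (Friedrichs.) Let $\Delta$ be the coproduct of
$\C\langle\!\langle x,y\rangle\!\rangle$ for which $x$ and $y$ are
primitive. If $G$ is group-like, that is, $G\ne0$ and
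$\Delta G=G\otimes G$, then $\log G$ is a Lie series. An example is
$Z=\log(e^xe^y)$.
\item[(c)] If $\phi$ is a series without constant term and $\delta$ is the
derivative along a vector field, then
$e^{-\phi}\,\delta(e^\phi)=\dfrac{1-e^{-\ad\phi}}{\ad\phi}\,\delta\phi$.
\item[(d)] (Euler.) $\displaystyle\frac{\sinh(t/2)}{t/2}
=\prod_{j\ge1}\Big(1+\frac{t^2}{4\pi^2j^2}\Big)$.
\end{enumerate}

\subsection{The Duflo map and the transported product}

The Duflo map is $\Duf=\beta\circ\partial(q):S\to U$, where $\partial(q)$
is the differential operator with constant coefficients defined by the
invariant series
\[
q(x)=\det\Big(\frac{\sinh(\ad x/2)}{\ad x/2}\Big)^{1/2}.
\]
By (a) it is an isomorphism of $\g$-modules. Let $m:S\otimes S\to S$ be the
product of $U$, transported by $\Duf$. Again by (a),
\begin{equation}\label{mj}
m=m_0+m_1+m_2+\cdots,
\end{equation}
where $m_j$ is a map of $\g$-modules that lowers the total degree by $j$,
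and $m_0$ is the commutative product of $S$.

Let $\ex(x)=\sum_nx^n/n!$ be the exponential computed in $S$; we keep $e^x$
for the one computed in $U$. The \emph{symbol} of a linear map
$S\otimes S\to S$ is its value on $\ex(x)\otimes\ex(y)$. By polarization,
this is a bijection between such maps and series with values in $S$. Since
$\Duf\ex(x)=q(x)e^x$, the symbol of $m$ is the equivariant series
\begin{equation}\label{symbol}
\sigma=\frac{q(x)q(y)}{q(Z)}\,\ex(Z).
\end{equation}

\subsection{The Chevalley--Eilenberg complex and Cartan's formula}

The cohomology $H(\g,M)$ of a $\g$-module $M$ is that of the complex
$\bigwedge\g^*\otimes M$, with differential
\begin{align*}
df(v_0,\dots,v_n)={}&\sum_j(-1)^jv_j\cdot f(\dots,\widehat{v_j},\dots)\\
&+\sum_{j<k}(-1)^{j+k}
f([v_j,v_k],\dots,\widehat{v_j},\dots,\widehat{v_k},\dots).
\end{align*}
The exterior product gives a cup product
$H(\g,M)\otimes H(\g,M')\to H(\g,M\otimes M')$, natural in $M$ and $M'$.
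The products of $H(\g,S)$ and $H(\g,U)$ are obtained by following it with
the multiplication of coefficients. For $M=S$ the complex is that of
polynomial polyvector fields on $\g^*$, so $H(\g,S)$ is the Poisson
cohomology algebra $H_{\mathrm{Poisson}}(\g,S(\g))$ of \cite{PT}.

\begin{lem}\label{cartan}
The map of $\g$-modules $\kappa:M\to\g^*\otimes M$,
$\kappa(u)=\sum_ke^k\otimes(e_k\cdot u)$, induces zero in cohomology.
\end{lem}

\begin{proof}
Identify $\g^*\otimes M$ with $\Hom(\g,M)$, on which $\g$ acts by
$(v\cdot\varphi)(v_0)=v\cdot\varphi(v_0)-\varphi([v,v_0])$. For an
$n$-cochain $f$ with values in $M$, let $\iota f$ be the $(n-1)$-cochain
with values in $\Hom(\g,M)$ obtained by leaving the first argument of $f$
free ($\iota f=0$ if $n=0$). Separating the first term of $df$ from the
others gives
\[
df(v_0,\dots,v_n)=v_0\cdot f(v_1,\dots,v_n)-(d\iota f)(v_1,\dots,v_n)(v_0).
\]
Hence $\kappa\circ f=d\iota f$ when $df=0$.
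\end{proof}

\subsection{A Fuchsian equation and its monodromy}

The material of this subsection goes back to Drinfeld \cite{Dr}. Put
\[
a=\frac{x}{2\pi i},\qquad b=\frac{y}{2\pi i},\qquad c=a+b,
\]
and consider, for $\Psi(z)\in\C\langle\!\langle x,y\rangle\!\rangle$, the
equation
\begin{equation}\label{ode}
\frac{d\Psi}{dz}=\Big(\frac cz+\frac a{1-z}\Big)\Psi .
\end{equation}
In the coordinates $t=z$, $1-z$, $1/z$ it reads
$d\Psi/dt=\big(u/t+u'/(1-t)\big)\Psi$, with $(u,u')=(c,a)$, $(-a,-c)$,
$(-b,a)$ respectively. The function $G(t)t^u$ is a solution exactly when
\[
\frac{dG}{dt}=\frac{[u,G]}t+\frac{u'G}{1-t}.
\]
Integrating degree by degree, we find a unique such $G$ that is holomorphic
for $|t|<1$ and has $G(0)=1$; no pole occurs because $[u,G(0)]=0$. This $G$
is group-like, since $\Delta G$ and $G\otimes G$ both solve the same problem
for $(\Delta u,\Delta u')$.

Take principal branches of the logarithms and continue these three
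solutions to the upper half-plane. There they differ by constant group-like
factors on the right. If $\Psi$ denotes the first one, we have
\begin{equation}\label{three}
\Psi(z)=G_0(z)\,z^c=G_1(1-z)\,(1-z)^{-a}e^{\phi}
=G_\infty(1/z)\,z^be^{\psi},
\end{equation}
where $\phi$ and $\psi$ are Lie series by (b). The component of degree one
of $\Psi$ is $c\log z-a\log(1-z)$. Letting $z$ tend to $1$ and to $\infty$,
we see that
\begin{equation}\label{linear}
\text{the linear terms of $\phi$ and $\psi$ are $0$ and $\pi ia=x/2$.}
\end{equation}
Define
\[
X=e^{-\phi}xe^{\phi},\qquad Y=e^{-\psi}ye^{\psi},\qquad F=(X,Y).
\]
Up to conventions, $F$ is the automorphism $\mu_{\mathrm{KZ}}$ of
\cite{AET}, whose formula is credited there to Calaque.

\begin{lem}\label{monodromy}
We have $e^Xe^Y=e^{x+y}$, that is, $Z\circ F=x+y$.
\end{lem}

\begin{proof}
Let $\Psi_1,\Psi_2,\Psi_3$ be the continuations of $\Psi$ to the lower
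half-plane across $(-\infty,0)$, $(0,1)$, $(1,\infty)$. Comparing the
branches of the logarithms in \eqref{three} near $0$, $1$ and $\infty$
gives
\[
\Psi_1=\Psi_2\,e^{x+y},\qquad\Psi_2=\Psi_3\,e^{-X},\qquad
\Psi_1=\Psi_3\,e^{Y}.
\]
Therefore $e^Y=e^{-X}e^{x+y}$.
\end{proof}

\section{Multiplicativity of the Duflo map in cohomology}

From now on $\Psi$, $X$ and $Y$ are regarded as series on $\g\times\g$. We
write $\ba,\bb,\bc$ for $\ad a,\ad b,\ad c$. The partial differentials
$\partial_xX$ and $\partial_yX$ are series with values in $\End(\g_\C)$.

\subsection{Factorization of the differential of $X$}\label{s:fact}

Define series with values in $\End(\g_\C)$ by
\[
T_j=1+\ba(j-\bc)^{-1}=\Big(1-\frac\bb j\Big)\Big(1-\frac\bc j\Big)^{-1},
\]
\[
P_n=T_n\cdots T_2T_1,\qquad Q_n=\prod_{j=1}^n\Big(1+\frac\ba j\Big),
\qquad P_0=Q_0=1.
\]

\begin{lem}\label{key}
The limit $\Lambda=\lim_{n\to\infty}Q_n^{-1}P_n$ exists, and
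\[
\partial_xX-\partial_yX=e^{-\ad\phi}\,\Lambda .
\]
\end{lem}

\begin{proof}
Fix $v\in\g$ and let $\delta$ be the derivative in the direction $(v,-v)$,
so that $\delta x=v$ and $\delta c=0$. We have to compute $\delta X$.

\medskip\noindent{\bf First step: the recursion.}
Since $\delta c=0$, the function
$w=(\delta\Psi)\Psi^{-1}=(\delta G_0)G_0^{-1}$ is holomorphic for $|z|<1$
and vanishes at $0$. Write $w=\sum_{n\ge1}w_nz^n$. Applying $\delta$ to
\eqref{ode} gives
\[
\frac{dw}{dz}=\frac{[c,w]}z+\frac{\delta a+[a,w]}{1-z}.
\]
Let $\sum_{n\ge0}s_nz^n$ be the last fraction. Comparing coefficients, we
find
\[
s_0=\delta a,\qquad s_n=s_{n-1}+\ba w_n,\qquad(n-\bc)w_n=s_{n-1}.
\]
The operator $n-\bc$ is invertible because $\bc$ raises the degree. Hence
$s_n=T_ns_{n-1}$, and $s_n=P_n\,\delta a$. On the other hand
$\delta(\Psi^{-1}a\Psi)=\Psi^{-1}(\delta a+[a,w])\Psi$. Multiplying by
$2\pi i$, we obtain
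\begin{equation}\label{var}
\delta(\Psi^{-1}x\Psi)=\Psi^{-1}\big(K(z)v\big)\Psi,\qquad
K(z)=(1-z)\sum_{n\ge0}P_nz^n .
\end{equation}

\noindent{\bf Second step: comparison with the binomial series.}
The series $T_j$ and $(1+\ba/j)^{\pm1}$ have constant term $1$, and their
other components are $O(1/j)$. The components of degree $r$ of $P_n$ and
$Q_n^{\pm1}$ are therefore $O\big((1+\frac12+\dots+\frac1n)^r\big)$, hence
$O(n^\eta)$ for every $\eta>0$. Since
$T_n-(1+\ba/n)=n^{-1}\ba\bc(n-\bc)^{-1}=O(n^{-2})$, we have
\[
Q_n^{-1}P_n-Q_{n-1}^{-1}P_{n-1}
=Q_n^{-1}\Big(T_n-1-\frac\ba n\Big)P_{n-1}=O(n^{-2+2\eta}).
\]
Thus $\Lambda$ exists and $P_n=Q_n\Lambda+O(n^{-1+3\eta})$. Take
$\eta=1/6$, and put $t=1-z$ with $0<z<1$. The binomial formula says that
$\sum_nQ_nz^n=t^{-1-\ba}$, while $\sum_{n\ge1}n^{-1/2}z^n=O(t^{-1/2})$.
Consequently
\begin{equation}\label{asymp}
K(z)=t^{-\ba}\Lambda+O(t^{1/2})\qquad(t\to0).
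\end{equation}

\noindent{\bf Third step: the limit $z\to1$.}
By \eqref{three} we have $\Psi=(1+O(t))\,t^{-a}e^\phi$, and the components
of $t^{\pm a}$ are polynomials in $\log t$. Since $x$ commutes with $a$, it
follows that $\Psi^{-1}x\Psi\to X$. Since conjugation by $t^a$ is the
operator $t^{\ba}$, it follows from \eqref{asymp} that
$\Psi^{-1}(K(z)v)\Psi\to e^{-\phi}(\Lambda v)e^\phi$. In each degree
$\delta$ is a linear map between finite-dimensional spaces, so it commutes
with the limit. Hence \eqref{var} gives $\delta X=e^{-\ad\phi}\Lambda v$.
\end{proof}

\subsection{Computation of the Jacobian}\label{s:jac}

Put
\[
p(x)=\prod_{j\ge1}\det\Big(\big(1+\tfrac\ba j\big)e^{-\ba/j}\Big)
=\exp\sum_{n\ge2}\frac{(-1)^{n-1}\zeta(n)}{n\,(2\pi i)^n}\tr\big((\ad x)^n\big).
\]
Euler's formula (d) gives
\begin{equation}\label{reflection}
p(x)\,p(-x)=q(x)^2 .
\end{equation}
The series $p$, $q$ and $\chi$ are functions of the traces of the powers of
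$\ad x$. Any such function takes the same value at $X$ as at $x$, and the
same value at $Y$ as at $y$.

\begin{lem}\label{jacobian}
The differential $DF$ of $F$ satisfies
\[
\det DF=e^{-\chi(x)/2}\,\frac{p(x+y)}{p(x)\,p(y)} .
\]
\end{lem}

\begin{proof}
Let $\Theta(x,y)=(x,Z)$. By Lemma \ref{monodromy},
$\Theta\circ F=(X,x+y)$, and the Jacobian of this map is
$\det(\partial_xX-\partial_yX)$. By \eqref{linear},
$\det e^{-\ad\phi}=e^{-\chi(\phi)}=1$. Lemma \ref{key} therefore gives
\begin{equation}\label{det1}
\det D(\Theta\circ F)
=\prod_{j\ge1}\frac{\det(1-\bb/j)}{\det(1+\ba/j)\det(1-\bc/j)}
=\frac{p(-y)}{p(x)\,p(-x-y)},
\end{equation}
where the exponential factors cancel because $\ba+\bb=\bc$.

Next, differentiate $e^Z=e^xe^y$ with respect to $y$. By (c),
\[
\frac{1-e^{-\ad Z}}{\ad Z}\,\partial_yZ=\frac{1-e^{-\ad y}}{\ad y}.
\]
The right side has determinant $e^{-\chi(y)/2}q(y)^2$, and
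$\chi(Z)=\chi(x)+\chi(y)$. Thus
$\det D\Theta=\det\partial_yZ=e^{\chi(x)/2}q(y)^2/q(Z)^2$, and
\begin{equation}\label{det2}
(\det D\Theta)\circ F=e^{\chi(x)/2}\,\frac{q(y)^2}{q(x+y)^2}.
\end{equation}
Divide \eqref{det1} by \eqref{det2} and apply \eqref{reflection}.
\end{proof}

\noindent{\it Remark.} The value of this Jacobian is known from
\cite{AET}, Proposition 2.2, where $1/p$ appears as the $\Gamma$-function
of the associator. Ordered products like $P_n$ are the coefficients of
matrix hypergeometric series \cite{Ti}, and formula \eqref{det1} is of the
same kind as the expressions for determinants of periods as products of
$\Gamma$-values \cite{ST}. None of these results is used here.

\subsection{The Kashiwara--Vergne equations}

We now transport the Euler field by $F$, as in \cite{AT}, \S5, and take
real parts, as in \cite{AET}, \S2.3. Put $\lambda=E\log q$ and
$\ell=E\log p$. For $\g_\C$-valued series $A=\sum_kA^ke_k$ and
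$B=\sum_kB^ke_k$, put
\begin{equation}\label{Vtau}
V=E-\sum_k(A^kL_k+B^kL'_k),\qquad
\tau=\sum_k\big(L_k(A^k)+L'_k(B^k)\big).
\end{equation}
Thus $V$ is the vector field $(x+[x,A],\,y+[y,B])$, and $\tau$ is a scalar
series.

\begin{lem}\label{kv}
There are real Lie series $A$ and $B$ such that
\[
VZ=Z,\qquad\tau=\lambda(x)+\lambda(y)-\lambda(Z).
\]
\end{lem}

\begin{proof}
The components of $F$ are Lie series with linear terms $x$ and $y$, so $F$
has an inverse of the same kind. By (c) we may therefore define complex Lie
series $A$ and $B$ by
\[
A\circ F=e^{-\phi}E(e^\phi),\qquad B\circ F=e^{-\psi}E(e^\psi).
\]
By \eqref{linear}, $\chi(A)=0$ and $\chi(B)=\chi(x)/2$. The definitions of
$X$ and $Y$ give $EX=X+[X,A\circ F]$ and $EY=Y+[Y,B\circ F]$, that is,
\[
V\circ F=EF.
\]
By the chain rule, $(VZ)\circ F=E(Z\circ F)$. Since $Z\circ F=x+y$ is
linear, we get $VZ=Z$.

Differentiating $V\circ F=EF$ gives $(DV\circ F)\,DF=DF+E(DF)$. Multiply by
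$(DF)^{-1}$, take traces, and use Lemma \ref{jacobian}:
\begin{align*}
(\dv V)\circ F&=2\dim\g+E\log\det DF\\
&=2\dim\g-\tfrac12\chi(x)+\ell(x+y)-\ell(x)-\ell(y).
\end{align*}
On the other hand, $L_k$ and $L'_k$ have divergence $\chi(e_k)$, so
\eqref{Vtau} gives
\[
\dv V=2\dim\g-\tau-\chi(A)-\chi(B)=2\dim\g-\tfrac12\chi(x)-\tau .
\]
Hence $\tau\circ F=\ell(x)+\ell(y)-\ell(x+y)=\ell(X)+\ell(Y)-\ell(Z\circ F)$.
We have shown that
\begin{equation}\label{complexkv}
VZ=Z,\qquad\tau=\ell(x)+\ell(y)-\ell(Z).
\end{equation}

These equations are affine in $(A,B,\ell)$ and have real coefficients, so
the real parts of $A$, $B$ and $\ell$ satisfy them too. The complex
conjugate of $p(x)$ is $p(-x)$. By \eqref{reflection}, the real part of
$\ell$ is therefore $\lambda$.
\end{proof}

\subsection{Conclusion}

The remaining argument is that of \cite{KV}, \S3, and \cite{AM}, \S4,
expressed with symbols. Let $N$ be the operator on $S$ that multiplies
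$S^r(\g)$ by $r$. With the notation of \eqref{mj} and \eqref{symbol}, the
map
\[
\dot m=\sum_{j\ge1}j\,m_j=m\circ(N\otimes1+1\otimes N)-N\circ m
\]
has symbol $E\sigma-N\sigma$.

Take $A$ and $B$ as in Lemma \ref{kv}. From $VZ=Z$ and the invariance of
$q$ we get
\[
V\ex(Z)=Z\,\ex(Z)=N\ex(Z),\qquad
V\log\frac{q(x)q(y)}{q(Z)}=\lambda(x)+\lambda(y)-\lambda(Z)=\tau .
\]
Thus $V\sigma=N\sigma+\tau\sigma$. By \eqref{Vtau} and the Leibniz rule,
this says
\begin{equation}\label{exact}
E\sigma-N\sigma=\sum_k\big(L_k(A^k\sigma)+L'_k(B^k\sigma)\big).
\end{equation}

Define linear maps $h:(\g^*\otimes S)\otimes S\to S$ and
$h':S\otimes(\g^*\otimes S)\to S$ by
\[
h\big(e^k\otimes\ex(x)\otimes\ex(y)\big)=A^k\sigma,\qquad
h'\big(\ex(x)\otimes e^k\otimes\ex(y)\big)=B^k\sigma .
\]
The action of $\g$ on $S$ satisfies $v\cdot\ex(x)=L_v\ex(x)$ and
$v\cdot\ex(y)=L'_v\ex(y)$. This has two consequences. First, $h$ and $h'$
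are maps of $\g$-modules, because $A$, $B$ and $\sigma$ are equivariant.
Second, \eqref{exact} is the equality of symbols that expresses
\[
\dot m=h\circ(\kappa\otimes1)+h'\circ(1\otimes\kappa).
\]

Now let $\alpha\in H(\g,S^r(\g))$ and $\alpha'\in H(\g,S^s(\g))$. By
naturality of the cup product and Lemma \ref{cartan},
\[
\sum_{j\ge1}j\,(m_j)_*(\alpha\cup\alpha')
=h_*(\kappa_*\alpha\cup\alpha')+h'_*(\alpha\cup\kappa_*\alpha')=0 .
\]
The terms on the left lie in distinct direct summands $H(\g,S^{r+s-j}(\g))$
of $H(\g,S)$, so each of them vanishes. Hence
$m_*(\alpha\cup\alpha')=(m_0)_*(\alpha\cup\alpha')$. By the definition of
$m$, this means
\[
\Duf_*(\alpha)\,\Duf_*(\alpha')=\Duf_*(\alpha\,\alpha').
\]
Finally, $\Duf_*$ is bijective and unital, because $\Duf$ is an isomorphism
of $\g$-modules with $\Duf(1)=1$. We have proved the theorem of
\cite{PT}.\footnote{The statement extends to any field of characteristic
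zero. For complex $\g$, the proof of \eqref{complexkv} is unchanged.
Applied to the conjugate Lie algebra, it shows that \eqref{complexkv} still
holds when the universal coefficients of $A$, $B$ and $\ell$ are
conjugated, and the mean of the two versions is Lemma \ref{kv}. In general,
the structure constants generate a field that embeds in $\C$, and the
statement is insensitive to extension of scalars.}

\begin{thm}
For every finite-dimensional real Lie algebra $\g$, the Duflo map
$\beta\circ\partial(q)$, applied to the coefficients of cochains, induces
an isomorphism of graded algebras
\[
H_{\mathrm{Poisson}}(\g,S(\g))=H(\g,S(\g))\longrightarrow H(\g,U(\g)).
\]
\end{thm}

\end{document}
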